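\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\M}{{\cal M}}
\newcommand{\bb}{(\beta\beta)_{0\nu}}
\newcommand{\meff}{\langle m_\nu\rangle}

\begin{document}

\title{CAN MAJORANA NEUTRINOS HIDE FROM NEUTRINOLESS DOUBLE $\beta$ DECAY?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A negative search for $\bb$ decay can exclude Majorana neutrinos only if they imply a minimal decay rate. For normal mass ordering the known minimum is zero, and for either ordering heavy particles can cancel the amplitude. We show that neither cancellation can hold over the whole electron spectrum. The standard second-order amplitude, with arbitrary contact terms added, vanishes identically only if all massive components of $\nu_e$ are Dirac fields. For three Majorana neutrinos we derive a positive lower bound on the rate, valid for all phases and all allowed masses. Its size is set by the two-neutrino decay. For $^{100}$Mo with single-state dominance it gives $T_{1/2}^{0\nu}<7\cdot10^{63}$ yr, which is optimal within a factor of three. With arbitrary contact terms up to second order in the electron energies, the bound is $1.4\cdot10^{66}$ yr for normal and $1.2\cdot10^{37}$ yr for inverted ordering. These half-lives are far beyond experimental reach.
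\end{abstract}

\section{Introduction}

There are two ways in which $\bb$ decay can reveal the nature of neutrinos. If the decay is seen, neutrinos have a Majorana mass \cite{sv}. If it is not seen, one can use the test described by Czakon, Gluza and Zra\l ek \cite{cgz}. Other experiments restrict the masses $m_i$ and the moduli $|U_{ei}|$, and so give a smallest possible modulus of
\begin{equation}
\meff=\sum_i U_{ei}^2m_i .
\end{equation}
An experimental limit below this value excludes Majorana neutrinos.

The present limit is $|\meff|<(28-122)$ meV \cite{kz}. Analyses which include the JUNO data \cite{pp26,ge} give $|\meff|>15.8$ meV for inverted ordering. For normal ordering they guarantee $|\meff|>1$ meV if $m_1<0.2$ meV or $m_1>10$ meV \cite{pp26}. However, the test has two gaps which no improvement of the data can close.

(i) For normal ordering and $m_1$ of a few meV, some Majorana phases give $\meff=0$ \cite{fun}. This region is called the funnel.

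(ii) For either ordering, heavier particles can cancel the light neutrino contribution in a given nucleus \cite{can}.

Several earlier results bear on these gaps. Hirsch, Kovalenko and Schmidt \cite{hks} showed that no symmetry compatible with oscillation data protects a zero of the amplitude. They inferred a non-zero rate by rejecting accidental cancellations as unnatural, which gives no bound. Pascoli and Petcov \cite{pp07} estimated the term $\sum U_{ei}^2m_i^3$ which remains at $\meff=0$. Cirigliano et al.\ \cite{cir} calculated the exchange of very soft neutrinos and noted that it involves the matrix elements of the two-neutrino decay. Dekens et al.\ \cite{dek} found that this exchange gives a term $\sum U_{ei}^2m_i^3\ln m_i$. Still, as long as the amplitude is treated as one number, such terms only shift its zero.

Our starting point is that the amplitude is a function of the energy shared between the electrons, and the rate vanishes only if the whole function does. This leads to a lower bound on the rate which holds for all Majorana phases. To our knowledge no such positive bound has been given before.

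Section 2 states the assumptions. In Section 3 we find all cases in which the amplitude vanishes. The bound is derived in Section 4 and evaluated in Section 5, where we also show that it is nearly attained. Section 6 contains the conclusions, and the Appendix collects the integrals.

\section{The decay amplitude and the intermediate nucleus.}

We consider a $0^+\to0^+$ transition with energy release $Q$, in the usual approximations \cite{doi}: second order in the weak interaction, $S$-wave electrons, no nuclear recoil and no radiative corrections. We do not use the closure approximation. Let $E_1,E_2$ be the electron energies and $E_i,E_n,E_f$ the energies of the initial, intermediate and final nuclear states. Put
\begin{equation}
\epsilon=\frac{E_1-E_2}{2},\qquad \Delta_n=E_n-\frac{E_i+E_f}{2},\qquad
K(x,\epsilon)=\frac1{x+\epsilon}+\frac1{x-\epsilon},
\end{equation}
so that $|\epsilon|\le Q/2$. The amplitude is \cite{doi,dek}
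\begin{align}
\A(\epsilon)&=\sum_iU_{ei}^2m_i\,\M(m_i,\epsilon)+P(\epsilon),\label{amp}\\
\M(m,\epsilon)&=c+\frac R\pi\sum_n\int_0^\infty\frac{k^2dk}{\omega}\,S_n(k)\,K(\omega+\Delta_n,\epsilon).\label{nme}
\end{align}
Here $\omega=\sqrt{k^2+m^2}$, $R=1.2A^{1/3}$ fm, and the real constant $c$ is the short-range part of light neutrino exchange. The real function $S_n(k)$ is the product of the two nuclear current matrix elements through the level $n$, summed over its substates and averaged over the direction of $\vec k$. For a $1^+$ level
\begin{equation}
s_n\equiv S_n(0)=g_A^2\,\langle f|\textstyle\sum\tau^+\vec\sigma|n\rangle\cdot\langle n|\sum\tau^+\vec\sigma|i\rangle .
\end{equation}

The term $P$ represents heavy particles, which give local operators with the same electron current. It is an even polynomial with arbitrary complex coefficients. We denote by $V$ the space of admitted polynomials: either all those up to a given degree, or $V=\{0\}$ if only light neutrinos contribute.

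With $u=2\epsilon/Q$, the half-life is given by
\begin{equation}
\frac1{T_{1/2}^{0\nu}}=\frac{G}{m_e^2}\,\|\A\|^2,\qquad
(f,g)=\frac12\int_{-1}^1w\,f^*g\,du,\qquad \|f\|^2=(f,f).\label{rate}
\end{equation}
Here $G$ is the phase space factor and $w(u)>0$ is the phase space density, normalized so that $\|1\|=1$.

About the nucleus we assume only the following.

(a) The lowest contributing level, $n=1$, is isolated, and $S_1(k)$ is analytic and not identically zero, as for a bound state.

(b) Single $\beta$ decay is energetically forbidden, that is $\Delta_1>Q/2$.

(c) The nucleus has finite size and finite transition strength. Precisely, $\sum_n|s_n|$ and $\int dk\sum_n|S_n(k)|$ are finite, and $\sum_n|S_n(k)-s_n|\le\lambda k^2$ for some $\lambda$.

\section{When does the amplitude vanish?}

A Dirac neutrino is a pair of degenerate Majorana neutrinos whose contributions cancel \cite{wol,cgz}. We now show that no other complete cancellation exists. Take any finite number of neutrinos, and for each mass value $\mu>0$ define
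\begin{equation}
c_\mu=\sum_{i:\,m_i=\mu}U_{ei}^2 .
\end{equation}

\noindent{\bf Statement 1.} {\it The following conditions are equivalent:

(i) $\|\A\|=0$ for some polynomial $P$;

(ii) $c_\mu=0$ for every $\mu>0$;

(iii) $\nu_{eL}$ is a combination of massless fields and of left-handed components of Dirac fields.}

\medskip\noindent{\it Proof.} Condition (ii) gives (i) with $P=0$. For the converse, substitute $x=\omega+\Delta_n$ in Eq.~(\ref{nme}) and absorb $c\meff$ into $P$. Then
\begin{equation}
\A(\epsilon)=P(\epsilon)+\int_{\Delta_1}^\infty\frac{2x\,\rho(x)\,dx}{x^2-\epsilon^2},\label{disp}
\end{equation}
where
\begin{equation}
\rho(x)=\frac R\pi\sum_{\mu,n}\mu\,c_\mu\,\theta(x-\Delta_n-\mu)\,kS_n(k)\Big|_{k=\sqrt{(x-\Delta_n)^2-\mu^2}} .
\end{equation}
By (c), $\int|\rho|\,dx/x$ is finite. So Eq.~(\ref{disp}) defines an analytic function of $\epsilon^2$ outside the cut $[\Delta_1^2,\infty)$. By (b), the physical region lies in its domain. If $\|\A\|=0$, the function vanishes on an interval and hence everywhere. Its discontinuity across the cut is $2\pi i\rho$, to which $P$ does not contribute. Therefore $\rho=0$ almost everywhere.

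Suppose that (ii) fails, and let $\mu$ be the smallest mass with $c_\mu\ne0$. Just above $x=\Delta_1+\mu$ the only term in $\rho$ is $(R/\pi)\mu c_\mu kS_1(k)$. By (a) it cannot vanish on an interval. This contradiction proves (ii).

Finally, write the vector $(U_{ei})$ within one mass level as $v'+iv''$, with $v',v''$ real. Then $c_\mu=|v'|^2-|v''|^2+2i\,v'\cdot v''$. This vanishes exactly when $v'$ and $v''$ are orthogonal and of equal length. In that case the level either does not enter $\nu_{eL}$, or enters as $|v'|(N'+iN'')_L$, where $N',N''$ are orthonormal Majorana fields of mass $\mu$. Dirac fields are precisely the combinations $(N'+iN'')/\sqrt2$, so (ii) and (iii) are equivalent. $\square$

\medskip
The three known neutrinos have different masses, and all $U_{ei}\neq0$. If they are Majorana particles, the distance of $\A-P$ from $V$ is therefore positive. By (c) and dominated convergence, this distance is continuous in the masses, mixing angles and phases. The allowed values of these parameters form a compact set, so the distance has a positive minimum.

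Thus {\it for every nucleus satisfying (a)--(c) and every $V$, three Majorana neutrinos imply a finite upper bound on $T_{1/2}^{0\nu}$}. The bound does not depend on the phases, the ordering, the lightest mass or the strength of the contact terms.

\section{How small can the amplitude be?}

To calculate the bound we need the mass dependence of $\M$. It is governed by
\begin{equation}
F(\epsilon)=\frac R{2\pi}\sum_ns_nK(\Delta_n,\epsilon).
\end{equation}
Apart from the factor $R/2\pi$, this is the nuclear amplitude of the two-neutrino decay \cite{doi}. The logarithm in the next statement was found in \cite{dek}. We need it with control of the remainder.

\medskip\noindent{\bf Statement 2.} {\it For $0<m\le(\Delta_1-Q/2)/2$,
\begin{equation}
\frac{\partial\M}{\partial m^2}=-F(\epsilon)\ln\frac{2\Delta_1}{m}-H(m,\epsilon),\label{let}
\end{equation}
where $H$ is bounded uniformly in $m$ and $\epsilon$.}

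\medskip\noindent{\it Proof.} Let $d=\Delta_n\pm\epsilon$. On functions of $\omega$ we have $\partial/\partial m^2=(2k)^{-1}\partial/\partial k$. Differentiate Eq.~(\ref{nme}), write $S_n=s_n+(S_n-s_n)$, and integrate the first part by parts. This gives
\begin{equation}
-\frac{2\pi}R\frac{\partial\M}{\partial m^2}=\sum_{n,\pm}s_nI(m,d)+E(m,\epsilon),\label{exact}
\end{equation}
with
\begin{align}
I(m,d)&=\int_0^\infty\frac{dk}{\omega(\omega+d)}=\frac{\operatorname{arcosh}(d/m)}{\sqrt{d^2-m^2}},\\
E(m,\epsilon)&=\sum_{n,\pm}\int_0^\infty dk\,[S_n(k)-s_n]\,\frac{k^2(2\omega+d)}{\omega^3(\omega+d)^2}.\label{E}
\end{align}
For $m\le d/2$, $I$ equals $d^{-1}\ln(2d/m)$ with a relative error below $m^2/d^2$. Split $\ln(2d/m)=\ln(2\Delta_1/m)+\ln(d/\Delta_1)$. The first piece gives the term with $F$. The second piece and the error give bounded sums, by (b) and (c). The fraction in Eq.~(\ref{E}) is at most $2/k^2$, so $E$ is also bounded by (c). $\square$

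\medskip
Now take three neutrinos with $m_1<m_2<m_3$ in this mass range (or $m_1=0$). Choose a real function $g(\epsilon)$ with
\begin{equation}
\|g\|=1,\qquad g\perp V,\qquad g\perp\M(m_1,\cdot),\qquad (g,F)>0 .\label{g}
\end{equation}
Such a $g$ exists whenever some discrete level has $s_n\ne0$. Indeed, in the representation (\ref{disp}) $F$ then has a point mass, whereas $\M(m_1,\cdot)$ has an ordinary density. So $F$ is not in the span of $V$ and $\M(m_1,\cdot)$, and we can normalize its component orthogonal to that span.

For $j=2,3$ let $L_j$ and $h_j$ be the mean values of $\ln(2\Delta_1/m)$ and of $-(g,H)/(g,F)$ over $m_1^2\le m^2\le m_j^2$. The logarithm is decreasing, and its mean is largest for $m_1=0$, so
\begin{equation}
\ln\frac{2\Delta_1}{m_j}\le L_j\le\ln\frac{2\Delta_1}{m_j}+\frac12 .\label{L}
\end{equation}

\noindent{\bf Statement 3.} {\it Let $b_j=|U_{ej}|^2\Delta m^2_{j1}$. For all Majorana phases and all $P\in V$,}
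\begin{equation}
\|\A\|\ge(g,F)\,\Big[\,b_3m_3(L_3-h_3)-b_2m_2|L_2-h_2|\,\Big].\label{main}
\end{equation}

\noindent{\it Proof.} Rewrite Eq.~(\ref{amp}) as
\begin{equation}
\A=P+\meff\M(m_1,\cdot)+X,\qquad
X=\sum_{j=2,3}U_{ej}^2m_j\,[\M(m_j,\cdot)-\M(m_1,\cdot)].\label{X}
\end{equation}
The first two terms are orthogonal to $g$. Integrating Eq.~(\ref{let}) over $m^2$, we get
\begin{equation}
(g,\A)=-(g,F)\sum_{j=2,3}U_{ej}^2m_j\,\Delta m_{j1}^2\,(L_j-h_j).
\end{equation}
Now use $\|\A\|\ge|(g,\A)|$ and the triangle inequality. $\square$

\medskip
The three terms of $\meff$ can close into a triangle. After the projection only two terms remain, and the data show that their lengths are different.

\section{Evaluating the bound with other experimental results.}

\noindent OSCILLATIONS AND TRITIUM $\beta$ DECAY

\smallskip
For normal ordering the $3\sigma$ ranges are \cite{pp26}
\begin{equation}
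\begin{array}{ll}
\Delta m^2_{21}=(7.21-7.78)\cdot10^{-5}\ {\rm eV}^2, & \sin^2\theta_{12}=0.287-0.330,\\
\Delta m^2_{31}=(2.47-2.60)\cdot10^{-3}\ {\rm eV}^2, & \sin^2\theta_{13}=0.0206-0.0238 .
\end{array}\label{osc}
\end{equation}
Hence $b_3\ge5.08\cdot10^{-5}$ eV$^2$ and $b_2\le2.52\cdot10^{-5}$ eV$^2$, so $b_3>2b_2$. The KATRIN limit $m_\beta<0.45$ eV \cite{kat} puts all three masses below $0.5$ eV.

\medskip\noindent TWO-NEUTRINO DECAY OF $^{100}$Mo

\smallskip
Here $Q=3.034$ MeV, and the $1^+$ ground state of $^{100}$Tc lies only $0.172$ MeV above $^{100}$Mo \cite{nds}. So $\Delta\equiv\Delta_1=1.689$ MeV. The measured spectra show that this state dominates the two-neutrino decay \cite{ssd}, and the measured half-life gives $m_es_1/\Delta=0.185\pm0.002$ \cite{bar}. This value includes $g_A^2$, and the sign is a convention. Thus
\begin{equation}
C\equiv\frac{Rs_1}{\pi\Delta}=3.25\cdot10^{-15}\ {\rm eV}^{-2},\qquad C\Delta^2=9.27\cdot10^{-3}.
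\end{equation}
We use $G=1.592\cdot10^{-14}$ yr$^{-1}$ \cite{ki} and the Primakoff--Rosen density $w\propto E_1^2E_2^2$.

The numbers below, unlike Statements 1--3, assume single-state dominance. By this we mean that in the terms which depend on $\epsilon$ or $m$ we keep only $n=1$, with $S_1(k)=s_1$. The omitted terms are discussed in the Appendix. With $y=\epsilon/\Delta$, Eqs.~(\ref{nme}) and (\ref{exact}) then give $F=C\tau$, $H=C\psi$ and
\begin{equation}
\M(m,\epsilon)=M_0+C\Delta^2\varphi-Cm^2\left[\left(\ln\frac{2\Delta}m+\frac12\right)\tau+\psi\right],\label{ssd}
\end{equation}
where
\begin{equation}
\tau=\frac1{1-y^2},\qquad\varphi=\sum_\pm(1\pm y)\ln(1\pm y),\qquad\psi=\frac12\sum_\pm\frac{\ln(1\pm y)}{1\pm y}.
\end{equation}
The constant $M_0$ is the full $\bb$ matrix element, including $g_A^2$ and all intermediate states.

Now $h_2=h_3=h=-(g,\psi)/(g,\tau)$. We shall always have $h\le3.5$, and Eq.~(\ref{main}) reads
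\begin{equation}
\|\A\|\ge C\,(g,\tau)\,B(h),\qquad B(h)=b_3m_3(L_3-h)-b_2m_2(L_2-h).\label{B}
\end{equation}
For every allowed spectrum with normal ordering,
\begin{equation}
B(h)\ge2.6\cdot10^{-5}\ {\rm eV}^3\qquad(h\le3.5).\label{Bmin}
\end{equation}
To check this, note that $B$ decreases with $h$, so we may put $h=3.5$. Since $m_2\ge8.49$ meV, Eq.~(\ref{L}) gives $L_2\le20.31$. Hence $b_2(L_2-h)\le\beta=4.24\cdot10^{-4}$ eV$^2$. If $m_3\le0.14$ eV, then $L_3\ge16.99$ and $b_3(L_3-h)\ge\alpha=6.85\cdot10^{-4}$ eV$^2$. In this case
\[
B\ge\alpha m_3-\beta m_2\ge\sqrt{\alpha^2-\beta^2}\,\sqrt{m_3^2-m_2^2}>2.6\cdot10^{-5}\ {\rm eV}^3 .
\]
If $0.14\ {\rm eV}\le m_3\le0.5$ eV, then $L_3\ge15.72$ and we may take $\alpha=6.20\cdot10^{-4}$ eV$^2$. Then $B\ge(\alpha-\beta)m_3>2.7\cdot10^{-5}$ eV$^3$.

\medskip\noindent THE RESULTING HALF-LIVES

\smallskip
The functions $g$ used below are constructed in the Appendix.

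\smallskip
(i) {\it Normal ordering, light neutrinos only.} Here we assume $|M_0|\ge1$. Nuclear calculations give values several times larger. There is a $g$ with $(g,\tau)\ge0.58$ and $h\le3.4$. From Eqs.~(\ref{rate}), (\ref{B}) and (\ref{Bmin}),
\begin{equation}
\|\A\|\ge4.9\cdot10^{-20}\ {\rm eV},\qquad T_{1/2}^{0\nu}<7\cdot10^{63}\ {\rm yr}.\label{r1}
\end{equation}

(ii) {\it Normal ordering, arbitrary $P=p_0+p_2\epsilon^2$.} No assumption on $M_0$ is needed. There is a $g$ with $(g,\tau)\ge0.042$ and $h=3.48$. Therefore
\begin{equation}
\|\A\|\ge3.5\cdot10^{-21}\ {\rm eV},\qquad T_{1/2}^{0\nu}<1.4\cdot10^{66}\ {\rm yr}.\label{r2}
\end{equation}

(iii) {\it Inverted ordering, arbitrary $P=p_0+p_2\epsilon^2$.} Again $M_0$ is arbitrary. Now we use the term linear in the masses. There is a normalized $g\perp1,\epsilon^2$ with $(g,\varphi)\ge8.25\cdot10^{-3}$. The bracket in Eq.~(\ref{ssd}) lies between $0$ and its first term, and $\|\tau\|<1.48$. So for $m_i\le0.5$ eV the cubic part of $\A$ has a norm below $10^{-14}$ eV, and
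\begin{equation}
\|\A\|\ge|(g,\A)|\ge7.6\cdot10^{-5}\,|\meff|-10^{-14}\ {\rm eV}.\label{lin}
\end{equation}
This inequality holds for any ordering and any number of such light neutrinos. With $|\meff|>15.8$ meV it gives
\begin{equation}
T_{1/2}^{0\nu}<1.2\cdot10^{37}\ {\rm yr}.\label{r3}
\end{equation}

\medskip\noindent CAN THE BOUND (\ref{r1}) BE IMPROVED?

\smallskip
It can be lowered by at most a factor of three. Take the corner of the ranges (\ref{osc}) with the smallest $b_3$ and the largest $b_2$, and let the $U_{ei}^2$ be real with signs $(+,-,+)$. Then $\meff=-0.6$ meV at $m_1=2$ meV and $\meff=+0.5$ meV at $m_1=4$ meV. At these two points $X$ is negligible. So the real continuous function $(\M(m_1,\cdot),\A)$ of $m_1$ has a zero between them.

At that zero, $\A$ is just the component of $X$ orthogonal to $\M(m_1,\cdot)$. The Appendix shows that its norm is at most $0.60\,C\,B(3/2)$. On this interval of $m_1$, Eq.~(\ref{L}) gives $B(3/2)<3.93\cdot10^{-5}$ eV$^3$. Hence for these parameters
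\begin{equation}
\|\A\|<7.7\cdot10^{-20}\ {\rm eV},\qquad T_{1/2}^{0\nu}>2.7\cdot10^{63}\ {\rm yr}.
\end{equation}
If the dependence on $\epsilon$ were dropped, the same argument would give $\A=0$ exactly. This is why the cubic terms of \cite{pp07,dek} do not by themselves give a bound.

\section{Conclusions.}

Within the standard second-order description of the decay we have found that

(i) the rate can vanish only if all massive components of $\nu_e$ are Dirac fields, whatever contact terms of the form (\ref{amp}) are added;

(ii) three Majorana neutrinos imply a minimal rate, also in the funnel, given by Eq.~(\ref{main}) in terms of oscillation data and, to leading logarithm, the two-neutrino amplitude;

(iii) for $^{100}$Mo with single-state dominance, the longest half-life allowed by three light Majorana neutrinos lies between $2.7\cdot10^{63}$ and $7\cdot10^{63}$ yr, and with contact terms the bounds (\ref{r2}) and (\ref{r3}) hold.

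The test of Ref.~\cite{cgz} thus has no blind spot for three light neutrinos: a finite limit on one half-life would exclude their Majorana character for all masses and phases. This is a result of principle. No foreseeable experiment approaches these half-lives, and the practical reach of the test remains that of \cite{pp26,ge}. If additional light states are allowed, Statement 1 still holds, but no uniform bound exists, because pseudo-Dirac pairs approach Dirac neutrinos continuously.

\section{Appendix}

We put $z=2\Delta/Q=1.113$, so that $y=u/z$. The density is $w\propto(1-y^2+r)^2$ with $r=0.443$. Its minimum, at $u=\pm1$, is $w_{\min}=0.281$.

\medskip\noindent{\it Case (i).} Let $\sigma(f)=\|f-(1,f)\|$. The elementary integrals $\int_0^{1/z}(1-y^2+r)^2\tau^k\,dy$ equal $1.289$, $1.739$ and $2.795$ for $k=0,1,2$. They give $\|\tau\|=1.47$ and $\sigma(\tau)=0.59$.

We have $\tau=\sum_jy^{2j}$ and $-\psi=\sum_{j\ge1}(1+\frac12+\dots+\frac1{2j})\,y^{2j}$. The ratio of the coefficients increases with $j$, so $-d\psi/d\tau$ increases with $|y|$. Evaluating it at $y=0$ and $y=1/z$, we find
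\begin{equation}
3/2\le-\,d\psi/d\tau\le3.3 .\label{slope}
\end{equation}
In particular $-3.3(\tau-1)\le\psi\le0$ and $\|\psi\|<2.3$.

Let $g_0=[\tau-(1,\tau)]/\sigma(\tau)$. The covariance of $\tau$ and $\psi$ is half the mean of $[\tau(y)-\tau(y')][\psi(y)-\psi(y')]$. So Eq.~(\ref{slope}) gives $3/2\le-(g_0,\psi)/(g_0,\tau)\le3.3$, with $(g_0,\tau)=\sigma(\tau)$.

Since $0\le\varphi<1$ and $|M_0|\ge1$, the sine of the angle between $\M(m_1,\cdot)$ and the constant function is below $\delta=0.005$. Projecting $\M(m_1,\cdot)$ out of $g_0$ therefore changes any product $(g_0,f)$ by at most $\delta\|f\|$. After normalization we obtain a $g$ satisfying (\ref{g}), with $(g,\tau)\ge0.58$ and $h\le3.4$.

For the signs $(+,-,+)$ and $2\le m_1/{\rm meV}\le4$, we have $X=-C(c_1\tau+c_2\psi)$. Here $c_1=B(0)$, $c_2=b_3m_3-b_2m_2>0$ and $c_1>17c_2$. The same two-point formula and Eq.~(\ref{slope}) give $\sigma(X)\le C\sigma(\tau)B(3/2)$. Also $\|X\|\le Cc_1\|\tau\|$. So the component of $X$ orthogonal to $\M(m_1,\cdot)$ has a norm of at most $\sigma(X)+\delta\|X\|\le0.60\,C\,B(3/2)$.

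\medskip\noindent{\it Cases (ii) and (iii).} Let $P_l(u)$ be the Legendre polynomials, $Q_l=Q_l(z)$ the Legendre functions of the second kind, and $[f]_l=\frac12\int_{-1}^1P_lf\,du$. For even $l\ge2$,
\begin{align}
[\tau]_l&=zQ_l,\qquad[\psi]_l=z(\Psi_l-Q_l\ln z),\\
[\varphi]_l&=\frac2z\left[\frac{Q_{l+2}}{(2l+1)(2l+3)}-\frac{2Q_l}{(2l-1)(2l+3)}+\frac{Q_{l-2}}{(2l-1)(2l+1)}\right].
\end{align}
The last formula follows from $d^2\varphi/dy^2=2\tau$ by two integrations by parts. The numbers $\Psi_l=[\ln(z-u)/(z-u)]_l$ obey
\begin{equation}
(l+1)\Psi_{l+1}=(2l+1)z\Psi_l-l\Psi_{l-1}+Q_{l-1}-Q_{l+1}\qquad(l\ge1),
\end{equation}
with $\Psi_0=\frac14[\ln^2(z+1)-\ln^2(z-1)]$ and $\Psi_1=z\Psi_0-[\ln(z-u)]_0$. The values are
\[
\begin{array}{c|ccc}
l&[\tau]_l&[\varphi]_l&[\psi]_l\\ \hline
4&0.10698&0.005192&-0.3109\\
6&0.03523&0.000619&-0.1153
\end{array}
\]

In case (iii) take $g=(P_4/w)/\|P_4/w\|$. It is orthogonal to $1$ and $\epsilon^2$, and $\|P_4/w\|^2\le1/(9w_{\min})$. Hence $(g,\varphi)\ge3\sqrt{w_{\min}}\,[\varphi]_4\ge8.25\cdot10^{-3}$.

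In case (ii) take $g\propto(P_6-\kappa P_4)/w$, with $\kappa=[\M(m_1,\cdot)]_6/[\M(m_1,\cdot)]_4$. This $g$ is orthogonal to $1$, $\epsilon^2$ and $\M(m_1,\cdot)$. Up to a relative correction below $10^{-9}$, $\kappa=[\varphi]_6/[\varphi]_4=0.119$. Then
\[
[\tau]_6-\kappa[\tau]_4=0.0225,\qquad[\psi]_6-\kappa[\psi]_4=-0.0783,
\]
and $\|(P_6-\kappa P_4)/w\|^2\le(1/13+\kappa^2/9)/w_{\min}<0.28$. So $(g,\tau)\ge0.042$ and $h=3.48$.

\medskip\noindent{\it Terms omitted in Eq.~(\ref{ssd}).} A higher $1^+$ level contributes to $[F]_l$ in proportion to $s_nQ_l(2\Delta_n/Q)$. At equal strength, a level $1$ MeV above the ground state contributes $10\%$ as much for $l=2$ and $2.5\%$ as much for $l=4$.

For the finite-size terms put $x=\omega+\Delta_n$, so that $x^2-\epsilon^2\ge\omega x$. The sum over both signs of $(2\omega+d)/(\omega+d)^2$ then differs from its value at $\epsilon=0$ by at most $8\epsilon^2/(\omega x^2)$. With (c) this gives
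\begin{equation}
|E(m,\epsilon)-E(m,0)|\le8\lambda\epsilon^2/\Delta_1 .
\end{equation}
Similarly $0\le K-2/x-2\epsilon^2/x^3\le2\epsilon^4/(\omega x^4)$. So the finite-size part of $\M(0,\epsilon)$ differs from a quadratic polynomial by at most $2R\lambda\epsilon^4/(3\pi\Delta_1)$. Relative to the terms kept, both corrections are at most of order $\lambda\Delta^2/s_1$. Here $\lambda$ is a transition strength times $R^2$, and $(R\Delta)^2=2\cdot10^{-3}$. All these terms are included exactly in Eq.~(\ref{main}).

\end{document}
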